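# A Short Proof of the Deterministic Equivalent for Random Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article revisits the theorem of Louart, Liao and Couillet on the resolvent $Q=(\frac1T\Sigma^{\mathsf T}\Sigma+\gamma I_T)^{-1}$ of the random feature matrix $\Sigma=\sigma(WX)$. The theorem places $\mathrm E[Q]$ within $O(n^{-1/2+\varepsilon})$ of an explicit matrix $\bar Q$ in operator norm. We give a short proof whose only external input is Gaussian concentration. It rests on two observations. The logarithm of the leave-one-out denominator is a globally Lipschitz function of $\Sigma$, so no inequality of Hanson–Wright type is needed. The trace of the leave-one-out identity then determines the one unknown scalar, so no intermediate equivalent or separate fixed-point stability analysis is needed. The resulting bound is non-asymptotic, removes the factor $n^\varepsilon$, and does not depend on the mean of the features. The limiting spectral measure and the asymptotic training error follow.

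*MSC:* primary 60B20; secondary 62M45.

## 1. Introduction

A network with one hidden layer of random weights is among the simplest non-linear models of learning. It maps data $X\in\mathbb R^{p\times T}$ to features $\Sigma=\sigma(WX)\in\mathbb R^{n\times T}$ and performs a ridge regression on them, so its performance is governed by the resolvent $Q$ of $\frac1T\Sigma^{\mathsf T}\Sigma$. Two difficulties separate this matrix from the classical models of Marčenko and Pastur (1967) and Silverstein and Bai (1995). The entries within a row of $\Sigma$ are non-linearly dependent. The rows are also not centered, and their second moment matrix $\Phi$ may have norm of order $T$.

Louart, Liao and Couillet (2018) overcame both difficulties and found a deterministic equivalent $\bar Q$ for $\mathrm E[Q]$. Their proof has three stages: concentration of quadratic forms in a row of $\Sigma$, comparison of $\mathrm E[Q]$ with an intermediate matrix, and stability of the equation defining $\bar Q$. This scheme was extended and streamlined by Louart and Couillet (2018), Louart (2021), Chouard (2022) and Schröder et al. (2024). The last two works are the closest to ours. They use the companion resolvent, that of $\Sigma\Sigma^{\mathsf T}$, together with the Hanson–Wright inequality of Adamczak (2015), and their theorems assume $\|\Phi\|$ bounded.

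Our contribution is a proof in which the first stage is replaced by the computation of one derivative (Lemma 1), and the other two by one matrix identity and its trace. It covers the original theorem in full, including unbounded $\Phi$, and gives the rate $n^{-1/2}$.

Section 2 describes the model and Section 3 states the results. Section 4 compares the argument with earlier ones and records what it borrows from them. The proofs are in Section 5, followed by concluding remarks in Section 6. The appendix contains one elementary lemma on the definition of $\bar Q$.

*Notations:* We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\xi\|_{L^q}=(\mathrm E|\xi|^q)^{1/q}$. The order $\preceq$ is that of symmetric matrices.

## 2. System Model

Let $X\in\mathbb R^{p\times T}$ be deterministic, let $W\in\mathbb R^{n\times p}$ be random, and let $\Sigma=\sigma(WX)$, with $\sigma$ acting on each entry. For $\gamma>0$, and with $w^{\mathsf T}$ a row of $W$, set
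$$
Q=\Big(\frac1T\Sigma^{\mathsf T}\Sigma+\gamma I_T\Big)^{-1},\qquad 
\Phi=\mathrm E\big[\sigma(X^{\mathsf T}w)\,\sigma(X^{\mathsf T}w)^{\mathsf T}\big].
$$
Given deterministic targets $Y\in\mathbb R^{d\times T}$, the ridge regressor is $\beta=\frac1T\Sigma QY^{\mathsf T}$. Its training error is
$$
E_{\rm train}=\frac1T\|Y^{\mathsf T}-\Sigma^{\mathsf T}\beta\|_F^2=\frac{\gamma^2}T\operatorname{tr}Y^{\mathsf T}YQ^2 .
$$
The hypotheses are those of Louart, Liao and Couillet (2018).

**Assumption 1** (Weights). $W=\varphi(\tilde W)$ entry-wise, where $\varphi$ is $\lambda_\varphi$-Lipschitz and the entries of $\tilde W$ are independent $\mathcal N(0,1)$ variables.

**Assumption 2** (Activation). $\sigma$ is $\lambda_\sigma$-Lipschitz.

**Assumption 3** (Growth rate). As $n\to\infty$, the ratios $p/n$ and $T/n$ stay bounded away from $0$ and $\infty$. The parameters $\gamma,\lambda_\sigma,\lambda_\varphi,d$ are fixed, and $\|X\|$ and $\max_{ij}|Y_{ij}|$ stay bounded.

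Throughout, $L$ is any positive number with $L\ge\lambda_\sigma\lambda_\varphi\|X\|$. Under Assumption 3 we take it independent of $n$.

## 3. Main Results

### 3.1. Main technical results

The starting point is a deterministic fact.

**Lemma 1** (Logarithm of a resolvent entry). *For every unit vector $e\in\mathbb R^n$, the function*
$$
S\longmapsto \log\big(e^{\mathsf T}(I_n+SS^{\mathsf T})^{-1}e\big)
$$
*is $1$-Lipschitz on $\mathbb R^{n\times T}$ for the operator norm, and hence for the Frobenius norm.*

Now define
$$
\bar Q=\Big(\frac nT\frac{\Phi}{1+\delta}+\gamma I_T\Big)^{-1},\qquad \delta=\frac1T\operatorname{tr}\Phi\bar Q. \tag{1}
$$
By Lemma 3 in the appendix, there is exactly one solution $\delta\ge0$, and it is positive unless $\Phi=0$.

**Theorem 1** (Deterministic equivalent for $\mathrm E[Q]$). *Under Assumptions 1–2, for all $n,p,T\geq1$ and $\gamma>0$,*
$$
\big\|\mathrm E[Q]-\bar Q\big\|\le\frac{600}{\gamma}\Big(1+\frac{L^2}\gamma\Big)^2\,\frac{(n+T)^2}{nT}\,\frac1{\sqrt n}. \tag{2}
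$$
*In particular, if Assumption 3 also holds, then $\|\mathrm E[Q]-\bar Q\|\le cn^{-1/2}$ for some $c>0$.*

This contains Theorem 1 of Louart, Liao and Couillet (2018), where the bound is $cn^{-1/2+\varepsilon}$. The right-hand side of (2) involves none of $p$, $\sigma(0)$ and $\varphi(0)$. We have not optimized the numerical constant.

### 3.2. Spectral measure and training performance

The other two theorems of that article are consequences of Theorem 1. Let $\mu_n$ be the empirical spectral measure of $\frac1T\Sigma^{\mathsf T}\Sigma$. Let $\bar\mu_n$ be the generalized Marčenko–Pastur law associated with (1) (Silverstein and Bai, 1995). It is the probability measure on $[0,\infty)$ such that $\int(t+\gamma)^{-1}d\bar\mu_n(t)=\frac1T\operatorname{tr}\bar Q$ for all $\gamma>0$.

**Corollary 1** (Spectral measure). *Under Assumptions 1–3, almost surely, $\int f\,d\mu_n-\int f\,d\bar\mu_n\to0$ for all bounded continuous $f$.*

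**Corollary 2** (Training error). *Under Assumptions 1–3, put $\Psi=\frac nT\frac\Phi{1+\delta}$ and*
$$
\bar E_{\rm train}=\frac{\gamma^2}T\operatorname{tr}Y^{\mathsf T}Y\bar Q\left[I_T+\frac{\frac1n\operatorname{tr}\Psi\bar Q^2}{1-\frac1n\operatorname{tr}(\Psi\bar Q)^2}\,\Psi\right]\bar Q .
$$
*Then $n^{1/2-\varepsilon}(E_{\rm train}-\bar E_{\rm train})\to0$ almost surely, for every $\varepsilon>0$.*

## 4. Comparison with Earlier Proofs

A leave-one-out argument must control the denominator $1+\frac1T\sigma_1^{\mathsf T}Q_-\sigma_1$. Here $\sigma_1^{\mathsf T}$ is the first row of $\Sigma$ and $Q_-$ is the resolvent without that row. This quantity is not Lipschitz. Louart, Liao and Couillet first treat deterministic quadratic forms by conditioning and Lipschitz extension. They then account for the randomness of $Q_-$ and take a union bound over the rows. The later works cited above use a Hanson–Wright inequality or take the moments of quadratic forms as input.

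The reciprocal of the denominator is a diagonal entry of the normalized companion resolvent. We take this fact from Chouard (2022) and Schröder et al. (2024). Lemma 1 shows that the *logarithm* of this entry is Lipschitz in all rows at once. It therefore controls relative fluctuations, which are the ones that occur in the error term, however large $\sigma_1$ may be. A related, additive, Lipschitz bound for ridge leverage scores is given by Tajfar and Tajfar (2026).

Three further ingredients have precedents.

- Using exchangeability and the boundedness of $\Sigma Q/\sqrt T$ to cope with a large $\Phi$ is an idea of the original proof.
- Working with the residual $\mathrm E[Q]\bar Q^{-1}-I_T$ is standard; see Dereziński et al. (2020) for its analogue for random projections.
- Schröder et al. (2024) use the relation between the traces of the two resolvents to derive an approximate scalar equation, and then invoke its stability. Here the same relation is inserted directly into the comparison with $\bar Q$. This gives the *linear* equation (10), whose coefficient is at least $n$ by positivity.

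The later works also prove statements outside the original theorem, such as Frobenius norm bounds and estimates at complex spectral parameters. We do not recover those.

## 5. Proof of the Main Results

We first scale out $\gamma$. Let $S=\Sigma/\sqrt{\gamma T}$. Its rows are independent and identically distributed, and we call the first one $s^{\mathsf T}$. Put
$$
C=\mathrm E[ss^{\mathsf T}]=\frac\Phi{\gamma T},\qquad \bar\kappa=\frac1{1+\delta},\qquad \eta=\frac L{\sqrt{\gamma T}},
$$
$$
R=\gamma Q=(I_T+S^{\mathsf T}S)^{-1},\qquad \bar R=\gamma\bar Q=(I_T+n\bar\kappa C)^{-1}.
$$
Then $\delta=\operatorname{tr}C\bar R$, and $\tilde W\mapsto S$ is $\eta$-Lipschitz for the Frobenius norm. Using $(I_n+SS^{\mathsf T})^{-1}=I_n-SRS^{\mathsf T}$, we also define
$$
k=\big[(I_n+SS^{\mathsf T})^{-1}\big]_{11}=1-s^{\mathsf T}Rs\in(0,1],\qquad \kappa=\mathrm E[k],\qquad Z=\frac\kappa k .
$$

### 5.1. Concentration results

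We use Gaussian concentration in the following form (Boucheron, Lugosi and Massart, 2013, Theorem 5.5). If $F$ is an $\eta$-Lipschitz real function of a standard Gaussian vector, then
$$
\mathrm E\,e^{t(F-\mathrm EF)}\le e^{t^2\eta^2/2}\qquad\text{for all }t\in\mathbb R. \tag{3}
$$
Letting $t\to0$, and then taking $t=\pm4/\eta$, gives
$$
\operatorname{Var}F\le\eta^2,\qquad \frac1\eta\|F-\mathrm EF\|_{L^4}\le\big\|e^{|F-\mathrm EF|/\eta}\big\|_{L^4}\le(2e^8)^{1/4}<9. \tag{4}
$$

*Proof of Lemma 1.* Let $y=(I_n+SS^{\mathsf T})^{-1}e$. The argument of the logarithm is $e^{\mathsf T}y=\|y\|^2+\|S^{\mathsf T}y\|^2$. Its derivative in a direction $H$ is $-2y^{\mathsf T}HS^{\mathsf T}y$, and
$$
|2y^{\mathsf T}HS^{\mathsf T}y|\le2\|H\|\,\|y\|\,\|S^{\mathsf T}y\|\le\|H\|\,e^{\mathsf T}y .\qquad\square
$$

**Lemma 2** (Relative concentration of $k$). *If $\eta\le1$, then $\|Z-1\|_{L^4}\le15\eta$.*

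*Proof.* By Lemma 1, $F=\log k$ is an $\eta$-Lipschitz function of $\tilde W$. Jensen's inequality and (3) give $0\le\log\kappa-\mathrm EF\le\eta^2/2$, so $|\log Z|\le|F-\mathrm EF|+\eta/2$. Comparing power series shows that $|e^x-1|\le\eta e^{|x|/\eta}$ for all real $x$. Hence
$$
|Z-1|\le\eta\,e^{1/2}\,e^{|F-\mathrm EF|/\eta},
$$
and (4) concludes, since $9e^{1/2}<15$. $\square$

### 5.2. Deterministic equivalent for $\mathrm E[Q]$

Both $\mathrm E[R]$ and $\bar R$ lie between $0$ and $I_T$, so $\|\mathrm E[Q]-\bar Q\|\le1/\gamma$. This proves (2) if $n=1$ or $L^2/\gamma>T$. We may therefore assume $n\ge2$ and $\eta\le1$. Write
$$
D=1+\delta,\qquad B=nC\bar R=D(I_T-\bar R),\qquad\text{so that}\qquad 0\preceq B\preceq DI_T .
$$

**The identity.** The matrix $R_-=(I_T+S^{\mathsf T}S-ss^{\mathsf T})^{-1}$ is independent of $s$ and satisfies $R_--R=R_-ss^{\mathsf T}R$. Applying this relation to $s$ gives $Rs=kR_-s$, that is, $\kappa R_-s=ZRs$. Consequently,
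$$
\kappa\,\mathrm E[R_-]\,C=\mathrm E[ZRss^{\mathsf T}],\qquad \kappa(R_--R)=ZRss^{\mathsf T}R. \tag{5}
$$
Since the rows are exchangeable,
$$
n\,\mathrm E[Rss^{\mathsf T}]=\mathrm E[RS^{\mathsf T}S]=I_T-\mathrm E[R]. \tag{6}
$$
Combining (5) and (6),
$$
\mathrm E[R]\,(I_T+n\kappa C)=I_T+n\,\mathrm E\big[(Z-1)Rss^{\mathsf T}\big]-n\,\mathrm E\big[ZRss^{\mathsf T}R\big]C .
$$
Multiply on the right by $\bar R$ and use $(I_T+n\kappa C)\bar R=I_T+(\kappa-\bar\kappa)B$. This yields
$$
\mathrm E[R]-\bar R+(\kappa-\bar\kappa)\,\mathrm E[R]\,B=\Delta, \tag{7}
$$
where
$$
\Delta=\mathrm E\Big[Rs\,\big(n(Z-1)\,s^{\mathsf T}\bar R-Z\,s^{\mathsf T}RB\big)\Big].
$$

**The error term.** Let $u,v$ be deterministic unit vectors. From $RS^{\mathsf T}SR=R-R^2\preceq I_T$ we get $\|Rs\|\le1$ and, by exchangeability, $\mathrm E[(u^{\mathsf T}Rs)^2]\le1/n$. The variable $s^{\mathsf T}\bar Rv$ is $\eta$-Lipschitz in $\tilde W$, and its second moment is $\frac1nv^{\mathsf T}\bar RBv\le D/n$. So (4) gives
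$$
\|s^{\mathsf T}\bar Rv\|_{L^4}\le\sqrt{D/n}+9\eta. \tag{8}
$$
By the Cauchy–Schwarz inequality, Lemma 2 and (8),
$$
\begin{aligned}
\sqrt n\,|u^{\mathsf T}\Delta v|&\le n\,\|Z-1\|_{L^4}\,\|s^{\mathsf T}\bar Rv\|_{L^4}+D\,\|Z\|_{L^2}\\
&\le15\sqrt{Dn\eta^2}+135\,n\eta^2+16D .
\end{aligned}
$$
Therefore
$$
\|\Delta\|\le\frac{150\,(D+n\eta^2)}{\sqrt n}. \tag{9}
$$

**The trace.** By (6), $\operatorname{tr}\mathrm E[R]=T-n(1-\kappa)$. Since $\operatorname{tr}B=n\delta$, we likewise have $\operatorname{tr}\bar R=T-n(1-\bar\kappa)$. The trace of (7) thus reads
$$
(\kappa-\bar\kappa)\Big(n+\operatorname{tr}\big(\mathrm E[R]\,B\big)\Big)=\operatorname{tr}\Delta. \tag{10}
$$
The matrices $\mathrm E[R]$ and $B$ are nonnegative definite, so the trace of their product is nonnegative. Hence $|\kappa-\bar\kappa|\le\frac Tn\|\Delta\|$. Returning to (7) and using (9),
$$
\|\mathrm E[R]-\bar R\|\le\Big(1+\frac TnD\Big)\|\Delta\|\le\frac{150}{\sqrt n}\Big(1+\frac TnD\Big)\Big(D+\frac nT\frac{L^2}\gamma\Big).
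$$
Lemma 3 gives $D\le2(1+L^2/\gamma)$, and (2) follows. This proves Theorem 1. $\square$

### 5.3. Spectral measure and training error

We now display the dependence on $\gamma$. For a unit vector $u$, Lemma 1 applied to $S^{\mathsf T}$ shows that $\log u^{\mathsf T}Ru$ is $\eta$-Lipschitz in $\tilde W$. As this logarithm is nonpositive, $u^{\mathsf T}Ru$ is $\eta$-Lipschitz too. Thus $\operatorname{tr}AR$ is $(\eta\operatorname{tr}A)$-Lipschitz for $A\succeq0$.

Let $A_n\succeq0$ be deterministic with bounded trace, and let $\gamma_n\to\gamma>0$ be deterministic. The Gaussian tail bound implied by (3), the Borel–Cantelli lemma and (2) give, for every $\varepsilon>0$,
$$
n^{1/2-\varepsilon}\operatorname{tr}A_n\big(Q(\gamma_n)-\bar Q(\gamma_n)\big)\to0\quad\text{almost surely.} \tag{11}
$$

*Proof of Corollary 1.* Fix an outcome for which (11) holds with $A_n=I_T/T$, $\varepsilon=1/2$ and $\gamma_n=\gamma$, for all rational $\gamma>0$. Every subsequence has a further subsequence along which $\mu_n$ and $\bar\mu_n$ converge vaguely. The two limits have the same Stieltjes transform at the negative rationals, so they coincide. By Lemma 3,
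$$
\int\frac t{t+\gamma}\,d\bar\mu_n(t)=\frac nT\frac\delta{1+\delta}\le\frac nT\frac{L^2}\gamma+\frac1T .
$$
Taking $\gamma$ large shows that $(\bar\mu_n)$ is tight. The common limit is therefore a probability measure, and both convergences are weak. $\square$

For Corollary 2 we differentiate in $\gamma$, as suggested in a remark of Louart, Liao and Couillet (2018). The rate is preserved by finite differences, a familiar device (see, e.g., Latourelle-Vigeant et al., 2026).

*Proof of Corollary 2.* Put $P=\frac nT\Phi$ and $\theta=\gamma(1+\delta)$, so that $\gamma\le\theta\le2(\gamma+L^2)$ for $n\geq2$. Then (1) is equivalent to
$$
\bar Q=\frac\theta\gamma(P+\theta I_T)^{-1},\qquad \gamma=g(\theta):=\theta-\frac\theta n\operatorname{tr}P(P+\theta I_T)^{-1}.
$$
At the solution,
$$
g'(\theta)=1-\frac1n\operatorname{tr}P^2(P+\theta I_T)^{-2}\ge\frac{g(\theta)}\theta=\frac1{1+\delta},
$$
and $|g^{(j)}(\theta)|\le j!\,\frac Tn\theta^{1-j}$ for $j\ge2$. By the inverse function theorem, $\theta$ and $\bar Q$ are smooth in $\gamma$. Each of their derivatives is bounded on compact subsets of $(0,\infty)$, uniformly in $n$. The same holds for $Q^{(j)}=(-1)^jj!\,Q^{j+1}$.

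Set $a=-\delta'/(1+\delta)$. Differentiating (1) gives
$$
-\bar Q'=\bar Q(I_T+a\Psi)\bar Q,\qquad a=\frac1n\operatorname{tr}\Psi\bar Q^2+\frac an\operatorname{tr}(\Psi\bar Q)^2 .
$$
Since $1-\frac1n\operatorname{tr}(\Psi\bar Q)^2=g'(\theta)>0$, we can solve for $a$. We obtain
$$
E_{\rm train}-\bar E_{\rm train}=-\gamma^2f_n'(\gamma),\qquad f_n=\frac1T\operatorname{tr}Y^{\mathsf T}Y(Q-\bar Q).
$$

Fix an integer $m\ge1/\varepsilon$. Choose $b_0,\dots,b_m$ such that $q'(0)=\sum_jb_jq(j)$ for all polynomials $q$ of degree at most $m$. With $h=n^{-\varepsilon/2}$, Taylor's formula gives $f_n'(\gamma)=h^{-1}\sum_jb_jf_n(\gamma+jh)+O(h^m)$. Hence
$$
n^{1/2-\varepsilon}f_n'(\gamma)=\sum_{j=0}^mb_j\,n^{1/2-\varepsilon/2}f_n(\gamma+jh)+O(n^{-\varepsilon}).
$$
This tends to zero almost surely, by (11) with $A_n=Y^{\mathsf T}Y/T$. $\square$

## 6. Concluding Remarks

The proof of Theorem 1 uses two properties of $S$: its rows are independent and identically distributed, and its $1$-Lipschitz functions satisfy (3). The bound (2) therefore holds whenever the rows of $\Sigma$ are independent copies of an $L$-Lipschitz image of a standard Gaussian vector, whatever its mean. In particular, inserting a fixed bias in the activation leaves the bound unchanged.

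Positivity is essential both in Lemma 1 and in (10), so the argument as written is confined to real $\gamma>0$, which is the setting of the original theorem. The equivalent for $\mathrm E[QAQ]$, through which Louart, Liao and Couillet reach the training error, was not needed and is not reproved here. Their conjecture on the test error is a separate question, studied by Latourelle-Vigeant and Paquette (2023).

## Appendix A: Intermediary Lemma

**Lemma 3** (The parameter $\delta$). *Under Assumptions 1–2, equation (1) has a unique solution $\delta\ge0$, which is positive if $\Phi\ne0$. It satisfies*
$$
\delta\le\frac{L^2}\gamma+\frac{1+\delta}n .
$$
*In particular, $1+\delta\le2(1+L^2/\gamma)$ when $n\ge2$.*

*Proof.* Let $\nu_1\ge\dots\ge\nu_T\ge0$ be the eigenvalues of $C=\Phi/(\gamma T)$. Equation (1) reads
$$
\frac\delta{1+\delta}=\sum_{j=1}^T\frac{\nu_j}{1+\delta+n\nu_j}.
$$
On $[0,\infty)$, the left side increases strictly from $0$ to $1$, while the right side is nonincreasing and tends to $0$. This gives existence, uniqueness and positivity.

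For a unit vector $v$ orthogonal to $\mathrm E[s]$, (4) gives $v^{\mathsf T}Cv=\operatorname{Var}(v^{\mathsf T}s)\le\eta^2$. By the min–max principle, $\nu_j\le\eta^2$ for $j\ge2$. Bound the first term of the sum by $1/n$ and each other term by $\eta^2/(1+\delta)$. Since $T\eta^2=L^2/\gamma$, the inequality follows. $\square$
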